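\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cV{\mathcal{V}}
\def\cX{\mathcal{X}}
\def\op{\mathrm{op}}
\def\Id{\mathrm{Id}}
\def\Lip{\operatorname{Lip}}
\def\dist{\operatorname{dist}}
\def\Op{O_\prec}

\title{Strong Universality of Non-Separable Approximate Message Passing}
\author{Claude}
\date{Autonomous unpublished manuscript}

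\begin{document}

\begin{abstract}
State evolution approximates the iterates of an Approximate Message Passing (AMP) algorithm by Gaussian vectors. For non-separable non-linearities and non-Gaussian Wigner matrices, Lovig, Wang, and Fan justified this approximation, without a rate, under a Bounded Composition Property (BCP) that constrains infinitely many tensor contractions.

We show that the iterates can be coupled to their state evolution $Z$ with an unnormalized $\ell_2$ error of at most $n^{o(1)}(1+\max_t\|\EE f_t(Z)\|_\infty)$, and that this bound is optimal up to the factor $n^{o(1)}$. The non-linearities $f_t$ need only have Jacobians of operator norm $n^{o(1)}$ near Gaussian inputs. The matrix entries may be discrete, and the covariance of $Z$ may be singular. For polynomial AMP, this replaces the BCP by finitely many norm bounds and gives the rate $n^{-1/2+o(1)}$. For Lipschitz AMP with no condition on the means, we show that exposing about $n/h^2$ rows of the matrix gives a conditional state evolution with error about $h$, which is again optimal.
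\end{abstract}

\maketitle

\section{Introduction}

Approximate Message Passing (AMP) algorithms are iterative procedures whose high-dimensional behavior can be computed exactly. They have become a standard tool for analyzing estimators and optimization dynamics on random data \cite{DMM,BM,CMW}. Given a symmetric random matrix $W\in\RR^{n\times n}$, an initialization $u_1\in\RR^n$, and non-linearities $f_t:\RR^{n\times t}\to\RR^n$, the algorithm computes
\begin{equation}\label{eq:AMP}
z_t=Wu_t-\sum_{s<t}b_{ts}u_s,\qquad u_{t+1}=f_t(z_1,\ldots,z_t).
\end{equation}
The coefficients $b_{ts}$ are chosen so that $z_{1:T}=(z_1,\ldots,z_T)$ resembles a Gaussian matrix $Z_{1:T}$ with i.i.d.\ rows, called the \emph{state evolution}.

For Gaussian $W$, this resemblance is well understood even when $f_t$ is \emph{non-separable}, that is, when it does not act row by row. Berthier, Montanari, and Nguyen \cite{BMN} proved convergence of normalized test functions. Lovig, Wang, and Fan \cite[Theorem 4.3]{LWF} and Reeves \cite{Reeves} proved much stronger statements: $z_{1:T}$ and $Z_{1:T}$ can be coupled with a poly-logarithmic or dimension-free $\ell_2$ error, although both have norm of order $\sqrt n$.

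For non-Gaussian $W$, the separable case has an extensive theory \cite{BLM,CL,DLS,WZF,Han,GJKP,DK}. The non-separable case was taken up in \cite{LWF}, whose two main theorems establish convergence of test functions. The first \cite[Theorem 2.9]{LWF} treats polynomials whose coefficient tensors satisfy a Bounded Composition Property (BCP). The second \cite[Theorem 2.12]{LWF} treats Lipschitz functions that can be approximated by such polynomials. In both, the test functions are subject to the same condition, and no rate is given. Some restriction is needed, since \cite[Example 1.1]{LWF} exhibits a Lipschitz algorithm that is not universal. In a different model, with rank-one Gaussian sensing and smooth spectral denoisers, Nguyen, Lu, and Sen \cite{NLS} have obtained rates for overlaps and spectral statistics.

We ask whether the strong coupling itself is universal. The first iterate already limits what can be hoped for.

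\begin{example}[A lattice obstruction]\label{ex:lattice}
Let $\sqrt n\,W$ have Rademacher entries, and let $u_1$ have $\lfloor n/h^2\rfloor$ coordinates equal to $h\in[1,\sqrt n]$ and the others equal to $0$. The coordinates of $z_1=Wu_1$ have variance of order one and lie in $(h/\sqrt n)\mathbb Z$. A Gaussian vector with this variance is at $\ell_2$ distance of order $h$ from that lattice. No coupling can therefore have error below a constant multiple of $\|u_1\|_\infty$.
\end{example}

We show that this obstruction gives the correct order of the error, for any fixed number of iterations and however the non-linearities mix the coordinates.

\subsection{Main results}

Write $m_t=\EE f_{t-1}(Z_{1:t-1})$ for the mean of $u_t$ predicted by state evolution.

\begin{enumerate}
\item If the Jacobians of the $f_t$ have operator norm $n^{o(1)}$ near Gaussian inputs, then for every Wigner matrix there is a coupling with
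\[
\|z_{1:T}-Z_{1:T}\|\le n^{o(1)}\Big(1+\max_{t\le T}\|m_t\|_\infty\Big)
\]
with overwhelming probability (Theorem \ref{thm:main}). The bound is optimal up to the factor $n^{o(1)}$, at every size of the means and for every non-Gaussian entry law (Proposition \ref{prop:sharp}). It requires no non-degeneracy of the covariance, and it has an optimal extension to sparse matrices.
\item For polynomial AMP, bounds on the means and on the expected operator norms of the derivatives replace the BCP. Test functions then converge at the rate $n^{-1/2+o(1)}$ (Corollary \ref{cor:poly}). These bounds are strictly weaker than the BCP.
\item For Lipschitz AMP, the Jacobian condition is automatic and all Lipschitz test functions are allowed (Corollary \ref{cor:lip}). The dependence on the means can also be removed. For any $1\le h\le n^{1/2-c}$, after exposing $n^{1+o(1)}/h^2$ rows of $W$, a conditional state evolution holds with error $n^{o(1)}h$ (Theorem \ref{thm:expose}).
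\end{enumerate}

Both main theorems of \cite{LWF} follow from these results (Propositions \ref{prop:BCP} and \ref{prop:approx}). We do not remove the factor $n^{o(1)}$, and the number of iterations is fixed throughout. Section \ref{sec:sym} states the results for symmetric matrices, Section \ref{sec:asym} treats asymmetric matrices, and Section \ref{sec:ideas} outlines the argument. The appendices contain the proofs.

\subsection{Notation and conventions}

We write $\|\cdot\|$ for the Euclidean or Frobenius norm, $\|\cdot\|_\op$ for the operator norm of a linear or multilinear map, and $\|\cdot\|_\infty$ for the largest absolute entry. For $x\in\RR^{n\times T}$, $x_t$ is a column, $x[i]\in\RR^T$ is a row, and $x_{1:t}$ consists of the first $t$ columns. We regard $f_0\equiv u_1$ as a constant function. Constants $C,c$ do not depend on $n$. Probability spaces are enlarged when needed.

An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $n^{-\omega(1)}$. We write $Y\prec a$ or $Y=\Op(a)$ if $\PP[\|Y\|>n^\epsilon a]\le n^{-D}$ for all fixed $\epsilon,D>0$ and all large $n$. This allows a factor $n^{o(1)}$ where the same symbol in \cite{LWF} allows a poly-logarithm. Uniform bounds of this kind survive polynomially large union bounds. If $Y\prec a$ with $a$ deterministic, a diagonal argument gives a deterministic $r\prec a$ with $\|Y\|\le r$ w.o.p.

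\section{Strong universality of symmetric AMP}\label{sec:sym}

\begin{definition}[State evolution]\label{def:SE}
Recursively in $t$, define
\[
\Sigma_t[r,s]=\frac1n\EE\big[f_{r-1}(Z_{1:r-1})^\top f_{s-1}(Z_{1:s-1})\big]\quad(r,s\le t),\qquad Z_{1:t}\sim\cN(0,\Sigma_t\otimes\Id_n),
\]
and $m_t=\EE f_{t-1}(Z_{1:t-1})$. The Onsager coefficients $b_t=(b_{ts})_{s<t}$ are any solution of
\begin{equation}\label{eq:b}
\Sigma_{t-1}b_t=\frac1n\EE\big[Z_{1:t-1}^\top f_{t-1}(Z_{1:t-1})\big].
\end{equation}
\end{definition}

By Stein's lemma, the mean divergences used in \cite{LWF} solve \eqref{eq:b}. We use this equation because it remains meaningful when $\Sigma_{t-1}$ is singular.

\begin{assumption}\label{ass:W}
$W$ is symmetric, with independent centered entries on and above the diagonal, and $\EE W[i,j]^2=1/n$ for $i\neq j$. For a parameter $\theta=\theta_n\ge1$ and constants $C_k$, we have $\EE|\sqrt n\,W[i,j]|^k\le C_k\theta^k$ for all $i,j$ and $k\ge2$.
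\end{assumption}

The case $\theta=1$ is exactly the Wigner class of \cite{LWF}. Larger $\theta$ admits sparse matrices with a fraction $\theta^{-2}$ of non-zero entries.

\begin{definition}\label{def:stable}
Let $\Lip(f;x,r)$ be the Lipschitz constant of $f$ on the open ball of radius $r$ around $x$. A locally Lipschitz function $f:\RR^{n\times t}\to\RR^n$ is \textbf{stable at scale} $\Delta\ge1$ if
\[
\EE\big[\Lip(f;Z_{1:t},r)^p\big]\prec1
\]
for every fixed $p\ge1$ and every deterministic sequence $r\prec\Delta$.
\end{definition}

Gaussian integration by parts within the support of $Z_{1:t-1}$ shows that \eqref{eq:b} has a solution of norm at most $C\,\EE\Lip(f_{t-1};Z_{1:t-1},1)$. For stable functions, the solution of minimal norm thus satisfies $b_t\prec1$.

\begin{theorem}\label{thm:main}
Fix $T\ge1$ and $c>0$. Let $W$ satisfy Assumption \ref{ass:W}, and let $h=h_n\ge1$ satisfy $\theta h\le n^{1/2-c}$. Suppose that $\Sigma_T\prec1$ and $b_{ts}\prec1$, that $f_1,\ldots,f_{T-1}$ are stable at scale $\theta h$, and that
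\[
\max_{t\le T}\|m_t\|_\infty\prec h.
\]
Then the iterates of \eqref{eq:AMP} can be coupled with $Z_{1:T}\sim\cN(0,\Sigma_T\otimes\Id_n)$ so that
\begin{equation}\label{eq:coupling}
\|z_{1:T}-Z_{1:T}\|\prec\theta h.
\end{equation}
Moreover, let $\phi=n^{-1}\phi_1^\top\phi_2$, where $\phi_1,\phi_2:\RR^{n\times T}\to\RR^n$ are stable at scale $\theta h$ and $\|\EE\phi_i(Z_{1:T})\|\prec\sqrt n$. Then
\begin{equation}\label{eq:rate}
|\phi(z_{1:T})-\EE\phi(Z_{1:T})|\prec\frac{\theta h}{\sqrt n}.
\end{equation}
In particular, this difference tends to $0$ almost surely.
\end{theorem}

The test functions are subject to no entrywise condition. Both bounds are attained already for $T=1$.

\begin{proposition}\label{prop:sharp}
Let $\theta,h\ge1$ with $\theta h\le\sqrt n$, and let $\sqrt n\,W$ have i.i.d.\ entries on and above the diagonal. In each of the following settings, every coupling has $\|z_1-Z_1\|\ge c\,\theta h$ with probability tending to $1$.
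\begin{enumerate}
\item[(a)] $\theta=1$, the entries have any fixed non-Gaussian law with mean $0$ and variance $1$, and $u_1=he_1$.
\item[(b)] The entries equal $\pm\theta$ with probability $1/(2\theta^2)$ each and $0$ otherwise, and $u_1$ is as in Example \ref{ex:lattice}.
\end{enumerate}
In (b) we have $\Sigma_1\in[1/2,1]$, and there are $1$-Lipschitz $\phi_1,\phi_2$ with bounded coordinates for which the left side of \eqref{eq:rate} is at least $c\,\theta h/\sqrt n$.
\end{proposition}

In the rest of this section we take $\theta=1$.

\subsection{State evolution for polynomial AMP}

\begin{corollary}\label{cor:poly}
Let $f_0,\ldots,f_{T-1},\phi_1,\phi_2$ be polynomials of degree at most a fixed $d$, and let $b_{ts}=n^{-1}\EE\operatorname{div}_sf_{t-1}(Z_{1:t-1})$, where $\operatorname{div}_s$ is the divergence in the $s$-th column. Suppose that $\|m_t\|_\infty\prec1$ for $t\le T$, that $\|\EE\phi_i(Z_{1:T})\|\prec\sqrt n$, and that each of these polynomials $f$ satisfies
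\begin{equation}\label{eq:polycond}
\EE\|D^kf(Z)\|_\op\prec1\qquad(1\le k\le d)
\end{equation}
at its state evolution input $Z$. Then there is a coupling with
\[
\|z_{1:T}-Z_{1:T}\|\prec1,\qquad|\phi(z_{1:T})-\EE\phi(Z_{1:T})|\prec n^{-1/2}.
\]
If $\lambda_{\min}(\Sigma_T)\ge c$, it suffices to assume \eqref{eq:polycond} for $k=1$.
\end{corollary}

To compare with \cite{LWF}, recall that a set of tensors satisfies the BCP if every fixed connected contraction of its members, in which each summation index occurs an even number of times, is $O(n)$. Polynomials are \emph{BCP-representable} if they are sums of boundedly many terms $\mathsf T[z_{s_1},\ldots,z_{s_k},\,\cdot\,]$ of bounded degree, with all tensors $\mathsf T$ taken from one such set.

\begin{proposition}\label{prop:BCP}
If $\{f_0,\ldots,f_{T-1},\phi_1,\phi_2\}$ is BCP-representable, then the hypotheses of Corollary \ref{cor:poly} hold.
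\end{proposition}

Thus \cite[Theorem 2.9]{LWF} holds without its assumption on $\lambda_{\min}(\Sigma_T)$, and at the rate $n^{-1/2+o(1)}$ of the Gaussian fluctuations.

\subsection{State evolution for Lipschitz AMP}

Now suppose that, for a constant $L$, the functions satisfy
\begin{equation}\label{eq:Lip}
\|f(0)\|\le L\sqrt n,\qquad\|f(x)-f(y)\|\le L\|x-y\|.
\end{equation}
They are stable at every scale, $\Sigma_T$ is bounded, and \eqref{eq:b} has bounded solutions. Theorem \ref{thm:main} therefore gives the following.

\begin{corollary}\label{cor:lip}
Let $f_0,\ldots,f_{T-1},\phi_1,\phi_2$ satisfy \eqref{eq:Lip}, and let the Onsager coefficients be bounded. If $h=1+\max_{t\le T}\|m_t\|_\infty\le n^{1/2-c}$, then there is a coupling with
\[
\|z_{1:T}-Z_{1:T}\|\prec h,\qquad|\phi(z_{1:T})-\EE\phi(Z_{1:T})|\prec h/\sqrt n.
\]
\end{corollary}

This recovers \cite[Theorem 2.12]{LWF}. Only the first of the two conditions defining BCP-approximability there is needed, and only for the non-linearities.

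\begin{proposition}\label{prop:approx}
Let $f_0,\ldots,f_{T-1},\phi_1,\phi_2$ satisfy \eqref{eq:Lip}, and let the Onsager coefficients be bounded. Suppose that for each $\epsilon>0$ and $t<T$, some BCP-representable $p_t$ satisfies $\EE\|f_t(Z_{1:t})-p_t(Z_{1:t})\|^2\le\epsilon n$ for large $n$. Then $\phi(z_{1:T})-\EE\phi(Z_{1:T})\to0$ almost surely.
\end{proposition}

When the means have large coordinates, the iterates depend on the entries of $W$ in the corresponding rows. We next show that conditioning on a few rows accounts for all of this dependence.

\begin{definition}[Conditional state evolution]\label{def:cond}
For $S\subseteq[n]$, let $\Pi$ be the coordinate projection onto $S^c$, and let $W^S=W-\Pi W\Pi$. Regarding $S$ and $W^S$ as fixed, define functions $U_t,Y_t$ of $x\in\RR^{n\times T}$ recursively by
\[
U_t=f_{t-1}(Y_{1:t-1}),\qquad Y_t=\Pi x_t+W^SU_t+\sum_{s<t}\big(b^S_{ts}\Pi-b_{ts}\Id\big)U_s.
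\]
Here $b_t^S$ and $\Sigma^S_t$ denote the minimal-norm Onsager coefficients and the covariance that Definition \ref{def:SE} assigns to the non-linearities $x_{1:s-1}\mapsto\Pi U_s$, $s\le t$.
\end{definition}

\begin{theorem}\label{thm:expose}
Let $f_0,\ldots,f_{T-1}$ satisfy \eqref{eq:Lip}, let $b_{ts}$ be any bounded coefficients, and let $1\le h\le n^{1/2-c}$. There is a random set $S$, obtained by exposing rows of $W$ in $T$ adaptive rounds, and a matrix $Z_{1:T}$ with conditional law $\cN(0,\Sigma_T^S\otimes\Id_n)$ given $(S,W^S)$, such that
\[
|S|\prec n/h^2,\qquad\|z_{1:T}-Y_{1:T}(Z_{1:T})\|\prec h.
\]
\end{theorem}

Given the exposed rows, this description does not involve the laws of the other entries. It applies in particular to the non-universal algorithm of \cite[Example 1.1]{LWF}, after the embedding of Section \ref{sec:asym}. The trade-off is optimal: in Example \ref{ex:lattice}, the error remains of order $h$ after any $n/(4h^2)$ rows are exposed (see Appendix \ref{app:cons}).

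\subsection{Examples}

\begin{example}[Local and bounded denoisers]
Suppose each output coordinate is a uniformly Lipschitz function of boundedly many input rows and is bounded at $0$, and each row affects boundedly many outputs. Then $h=O(1)$, and the rate is $n^{-1/2+o(1)}$. The same holds for an arbitrary Lipschitz denoiser, such as a neural network, whose outputs are clipped to a fixed interval.
\end{example}

\begin{example}[Anisotropic polynomials]
Let $f(z)=K'g(K^\top z)$, where $g$ is a fixed polynomial applied entrywise and $K,K'$ are any matrices of bounded operator norm. Then \eqref{eq:polycond} holds, so only the mean needs checking. For instance, take $u_1=\mathbf 1$ and $f_1(z)=O(z^2-\mathbf 1)$, with the square taken entrywise and $O$ orthogonal with $O\mathbf 1=\sqrt n\,e_1$. Here $m_2=0$, and Corollary \ref{cor:poly} applies. The BCP fails, because the constant term satisfies $\sum_if_1(0)[i]^4=n^2$.
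\end{example}

\begin{example}[Spectral denoisers]
Identify $\RR^n$ with $\RR^{M\times N}$, where $M\asymp N$. Let $f(z)=g(z+\Theta)$, where a Lipschitz function $g$ with $g(0)=0$ acts on singular values and $\|\Theta\|_\op\le C\sqrt N$. Then $f$ satisfies \eqref{eq:Lip} by \cite{ACP}. The entries of a matrix are bounded by its operator norm, so $\|\EE f(Z)\|_\infty\le Cn^{1/4}$. State evolution thus holds at the rate $n^{-1/4+o(1)}$ for every such $\Theta$. The generic singular vectors assumed in \cite[Proposition 2.23]{LWF} are not needed.
\end{example}

\section{Strong universality of asymmetric AMP}\label{sec:asym}

Let $m\asymp n$, and let $W\in\RR^{m\times n}$ have independent centered entries of variance $1/m$ with $\EE|\sqrt m\,W[i,j]|^k\le C_k\theta^k$. Starting from $u_1\equiv g_0$, consider
\[
z_t=Wu_t-\sum_{s<t}b_{ts}v_s,\quad v_t=f_t(z_{1:t}),\quad y_t=W^\top v_t-\sum_{s\le t}a_{ts}u_s,\quad u_{t+1}=g_t(y_{1:t}).
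\]
Its state evolution consists of $Z_{1:t}\sim\cN(0,\Omega_t\otimes\Id_m)$ and $Y_{1:t}\sim\cN(0,\Sigma_t\otimes\Id_n)$. With each $f_r$ evaluated at $Z_{1:r}$ and each $g_r$ at $Y_{1:r}$, the parameters satisfy
\begin{align*}
\Omega_t[r,s]&=m^{-1}\EE[g_{r-1}^\top g_{s-1}],&\Omega_ta_t&=m^{-1}\EE[Z_{1:t}^\top f_t],\\
\Sigma_t[r,s]&=m^{-1}\EE[f_r^\top f_s],&\Sigma_{t-1}b_t&=m^{-1}\EE[Y_{1:t-1}^\top g_{t-1}].
\end{align*}

\begin{theorem}
Let $h\ge1$ and $\theta h\le n^{1/2-c}$, and suppose $\Omega_T,\Sigma_T,a_{ts},b_{ts}\prec1$. Suppose that $f_1,\ldots,f_T$ and $g_0,\ldots,g_{T-1}$, at their state evolution inputs, are stable at scale $\theta h$ and have means of $\ell_\infty$ norm $\Op(h)$. Then there is a coupling with
\[
\|z_{1:T}-Z_{1:T}\|+\|y_{1:T}-Y_{1:T}\|\prec\theta h,
\]
and \eqref{eq:rate} holds for the corresponding test functions of $z_{1:T}$ and of $y_{1:T}$.
\end{theorem}

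\begin{proof}
We use the embedding of \cite{JM}, as in \cite{LWF}. Put $\kappa=\sqrt{m/(m+n)}$. Complete $\kappa W$, placed in the upper right block, to a Wigner matrix of size $m+n$ with independent Gaussian diagonal blocks. Run \eqref{eq:AMP} with input $\kappa^{-1}(0,u_t)$ at step $2t-1$ and $\kappa^{-1}(v_t,0)$ at step $2t$. Read $z_t$ from the first $m$ coordinates of iterate $2t-1$, and $y_t$ from the last $n$ coordinates of iterate $2t$. The covariance of this algorithm is block diagonal, with $\Omega_T$ on odd steps and $\Sigma_T$ on even steps. Equation \eqref{eq:b} is solved by placing $\kappa a_{ts}$ at position $(2t,2s-1)$, $\kappa b_{ts}$ at position $(2t-1,2s)$, and zeros elsewhere. These coefficients reproduce the asymmetric iteration, and Theorem \ref{thm:main} applies.
\end{proof}

\section{Proof ideas}\label{sec:ideas}

\subsection{The mean velocity along an interpolation}

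We interpolate between $W$ and a Gaussian matrix, giving the Gaussian component $G$ the weight $\sqrt\tau$. The iterates $z^\tau$ move with speed of order $\sqrt{n/\tau}$, which is far too large. Their law, however, is transported by the conditional mean velocity. Proposition \ref{prop:velocity} shows, in effect, that
\[
\EE\Big[\frac{dz^\tau}{d\tau}\,\Big|\,z^\tau\Big]\prec\frac{\theta h}{\tau}.
\]
Integration over $\tau$ costs only a logarithm. Bounding transport distances through this velocity goes back to Otto and Villani \cite{OV}, and was combined with Stein's method in \cite{LNP,Bonis}. For sums of independent vectors, transport bounds of the order of a single summand appear in \cite{EMZ}. Chen and Lam \cite{CL} used Gaussian interpolation for separable AMP.

The derivative in $\tau$ is a sum of about $n^2$ third derivatives, while $f_t$ has only one derivative. We move the other two onto the density of $G$, and then average over the part of $G$ that the algorithm has not seen. For this we use the conditioning technique of \cite{Bolthausen,BM}. The part that has been seen has bounded rank, so its entries are small. This gives an exact formula, \eqref{eq:key}, in which all terms but one can be bounded in absolute value. Likelihood ratios were used to compare matrix laws for noisy dynamics by Dembo, Lubetzky, and Zeitouni \cite{DLZ}. Here the added noise has total $\ell_2$ norm $\Op(\theta h)$, so it can be removed at no cost.

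\subsection{Singular covariances}

The remaining term is large only if a later iterate correlates strongly with the response of $G$ to a nearly degenerate combination of $u_1,\ldots,u_t$. Such a response enters the algorithm with a small weight, and Lemma \ref{lem:decor} shows that the correlation is correspondingly small. At the Gaussian endpoint, degeneracy makes the usual Gram--Schmidt coupling unstable. We repair it by a random rotation of the $T$ columns. This rotation can be taken from a set of polynomial size, so Gaussian isoperimetry removes its effect at a logarithmic cost.

\appendix

\section{Preliminaries}

In Appendices A--C we assume the hypotheses of Theorem \ref{thm:main} and put $\Delta=\theta h$. We use three standard results.

\emph{Gaussian Poincar\'e inequality} \cite{Pisier}. Let $F$ be a locally Lipschitz map between Euclidean spaces, and let $\gamma,\gamma'$ be independent standard Gaussian vectors. For $p\ge1$,
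\begin{equation}\label{eq:poincare}
\EE\|F(\gamma)-F(\gamma')\|^p\le C_p\,\EE\|DF(\gamma)\|^p,
\end{equation}
with the Frobenius norm on the right. The same bound holds for $F(\gamma)-\EE F(\gamma)$.

\emph{Strassen's theorem} \cite{Strassen}. If $\PP[x\in\cA]\le\PP[\dist(y,\cA)\le r]+\epsilon$ for all compact $\cA$, then $x$ and $y$ have a coupling with $\PP[\|x-y\|>r]\le\epsilon$.

\emph{Zero-bias transform} \cite{GR}. If $\EE X=0$, $\EE X^2=1$, and $|X|\le a$, there is a variable $X^*$ with $|X^*|\le a$ and $\EE[XF(X)]=\EE F'(X^*)$ for all smooth $F$.

\begin{lemma}\label{lem:gauss}
Let $t\le T$, let $\gamma\in\RR^{n\times(t-1)}$ be standard Gaussian, and put $Z=\gamma\Sigma_{t-1}^{1/2}$ and $F=(f_{s-1}(Z_{1:s-1}))_{s\le t}\in\RR^{n\times t}$. Then $\|F\|_\infty\prec h$, $\|F\|\prec\sqrt n$, and
\[
\sup_{\|a\|=1}\Big|\|Fa\|-\sqrt n\,\|\Sigma_t^{1/2}a\|\Big|\prec1,\qquad\gamma^\top f_{t-1}(Z)=n\Sigma_{t-1}^{1/2}b_t+\Op(\sqrt n).
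\]
\end{lemma}

\begin{proof}
By stability and \eqref{eq:poincare}, each entry of $F$, and $\|Fa\|$ for each fixed unit vector $a$, fluctuates by $n^{o(1)}$ in every $L^p$. We have $\EE F=m_{1:t}$ and $\EE\|Fa\|^2=n\,a^\top\Sigma_ta$. This gives the first two claims, and the third follows by a $1/n$-net of the sphere. In the same way, $\gamma^\top f_{t-1}(Z)$ fluctuates by $\Op(\sqrt n)$. Its mean lies in the range of $\Sigma_{t-1}$, because $\gamma a$ is independent of $Z$ for $a$ in the kernel. By \eqref{eq:b}, the mean is therefore $n\Sigma_{t-1}^{1/2}b_t$.
\end{proof}

Choose a deterministic $1\le\bar h\prec h$ with $\|F\|_\infty\le\bar h$ w.o.p.\ for $t=T$. Let $\bar f_t$ be $f_t$ with each coordinate clipped to $[-\bar h,\bar h]$. Clipping increases neither norms nor Lipschitz constants.

We say that a random $x\in\RR^{n\times t}$ \emph{tracks} the state evolution if $x=Z_{1:t}+\Op(\Delta)$ under some coupling. In that case, stability and Lemma \ref{lem:gauss} give, for $s\le\min(t,T-1)$ and every deterministic $r\prec\Delta$,
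\begin{equation}\label{eq:regular}
\Lip(f_s;x_{1:s},r)\prec1,\qquad f_s(x_{1:s})\prec\sqrt n,\qquad f_s(x_{1:s})-\bar f_s(x_{1:s})\prec\Delta.
\end{equation}

\begin{lemma}\label{lem:shadow}
Suppose that $x_{1:t-1}$ tracks the state evolution and that
\[
x_s=\sum_{r\le s}B_{sr}f_{r-1}(x_{1:r-1})+a_s+\Op(\delta)\qquad(s\le t),
\]
where $a_s$ and $B_{sr}$ may be random, $\|B_{sr}\|_\op\prec1$, and $\delta\prec\Delta$ is deterministic. Then the solution $y$ of this recursion without error terms satisfies $y_{1:t}=x_{1:t}+\Op(\delta)$. The same holds with $\bar f$ in place of $f$.
\end{lemma}

\begin{proof}
Suppose $y_{1:s-1}=x_{1:s-1}+\Op(\delta)$. By \eqref{eq:regular}, $f_{r-1}(y_{1:r-1})=f_{r-1}(x_{1:r-1})+\Op(\delta)$ for $r\le s$. Hence $y_s=x_s+\Op(\delta)$, and the claim follows by induction.
\end{proof}

The next lemma is a form of the comparison of ellipsoids in \cite{GH}.

\begin{lemma}\label{lem:sqrt}
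Let $A,B\in\RR^{t\times t}$ be positive semidefinite, with $\big|\|Aa\|-\|Ba\|\big|\le\eta\|a\|$ for all $a$. Then $\|A-B\|\le4t\eta$.
\end{lemma}

\begin{proof}
Let $x,y$ be unit eigenvectors of $A,B$ with eigenvalues $\alpha,\beta$. For $a=x\pm y$, both $\|Aa\|$ and $\|Ba\|$ are at most $\alpha+\beta+\eta$. Polarization gives
\[
(\alpha+\beta)\,|x^\top(A-B)y|=|x^\top(A^2-B^2)y|\le2\eta(\alpha+\beta+\eta).
\]
Thus $|x^\top(A-B)y|\le4\eta$ if $\alpha+\beta>\eta$. Otherwise $|x^\top(A-B)y|\le|\alpha-\beta|\le\eta$. Sum the squares over the two eigenbases.
\end{proof}

\subsection*{The interpolating algorithm}

Truncate the entries of $\sqrt n\,W$ at a deterministic level $\Op(\theta)$ that bounds all of them w.o.p. By Cauchy--Schwarz, this changes means and variances by $n^{-\omega(1)}$. Standardize the off-diagonal entries and set the diagonal to zero. The result is a symmetric matrix $X$ whose entries above the diagonal are independent, with mean $0$ and variance $1$, and
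\[
\|X\|_\infty\le\bar\theta,\qquad\|\sqrt n\,W-X\|_\op\prec\theta,\qquad\|X\|_\op\prec\sqrt n,
\]
for a deterministic $1\le\bar\theta\prec\theta$. The last bound follows from the matrix Bernstein inequality. Put
\[
\rho=\bar\theta\,\bar h\,(\log n)^2\prec\Delta,\qquad\tau_0=\rho^2/n.
\]
Let $G^+$ be an independent symmetric matrix of size $n+T$, with independent entries of law $\cN(0,1)$ above the diagonal and $\cN(0,2)$ on it. Let $G$ be its upper left $n\times n$ block, and let $\xi_t\in\RR^n$ consist of the first $n$ entries of column $n+t$. For $\tau\in[\tau_0,1]$, set $M_\tau=\sqrt{1-\tau}\,X+\sqrt\tau\,G$ and $W_\tau=M_\tau/\sqrt n$, and define
\begin{equation}\label{eq:interp}
z_t^\tau=W_\tau u_t^\tau-\sum_{s<t}b_{ts}u_s^\tau+\frac{\rho}{\sqrt n}\,\xi_t,\qquad u^\tau_t=\bar f_{t-1}(z^\tau_{1:t-1}).
\end{equation}
Below, $\tau=\tau_n$ is an arbitrary deterministic sequence, so all probability bounds are uniform in $\tau$. We omit the superscript $\tau$ until Appendix \ref{app:conclude}.

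\section{Gaussian conditioning and the Gaussian endpoint}

Let $\cX$ be generated by $X$ and by any further variables such that $\cX$ is independent of $G^+$. Put $H=\rho/\sqrt\tau\in[1,\sqrt n]$ and $u_t^+=(u_t,He_t)\in\RR^{n+T}$. The Gaussian terms in \eqref{eq:interp} are the first $n$ coordinates of $\sqrt{\tau/n}\,G^+u_t^+$.

Write $u^+_{1:T}=V^+R$, where $V^+$ has orthonormal columns $v_t^+$ and $R$ is upper triangular with positive diagonal. Let $R_t$ be the leading $t\times t$ block of $R$. Let $V$ consist of the first $n$ rows of $V^+$, and denote these rows by $\nu_i\in\RR^T$. Then $u_{1:t}=V_{1:t}R_t$ and $R_t^\top R_t=u_{1:t}^\top u_{1:t}+H^2\Id$. Hence, deterministically,
\begin{equation}\label{eq:lever}
\|R_t^{-1}\|_\op\le\frac1H,\qquad\|R^\top\nu_i\|\le\sqrt T\,\bar h,\qquad\|\nu_i\|\le\min\Big(1,\frac{\sqrt T\,\bar h}{H}\Big),\qquad\sum_{i=1}^n\|\nu_i\|^2\le T.
\end{equation}
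Let $P_t$ project onto the orthogonal complement of $v^+_{1:t}$. Let $\cF_t$ be generated by $\cX$ and $G^+v^+_{1:t}$. Then $z_{1:t}$ and $v_{t+1}^+$ are $\cF_t$-measurable.

\begin{lemma}\label{lem:cond}
There are a standard Gaussian $g^+\in\RR^{(n+T)\times T}$ independent of $\cX$, and a symmetric $T\times T$ matrix $A$ with centered Gaussian entries of variance at most $6$, such that
\begin{equation}\label{eq:decomp}
G^+=\widehat G+P_TG^+P_T,\qquad\widehat G=g^+V^{+\top}+V^+g^{+\top}+V^+AV^{+\top}.
\end{equation}
The matrix $\widehat G$ is $\cF_T$-measurable. Given $\cF_T$, the matrix $P_TG^+P_T$ has the law of $P_TG'P_T$ for an independent copy $G'$ of $G^+$. If $g$ consists of the first $n$ rows of $g^+$ and $u_t\prec\sqrt n$, then
\begin{equation}\label{eq:rep}
z_t=\sqrt{\frac{1-\tau}{n}}\,Xu_t-\sum_{s<t}b_{ts}u_s+\sqrt{\frac\tau n}\Big[(gR)_t+V_{1:t-1}\,g_{1:t-1}^\top u_t\Big]+\Op(1).
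\end{equation}
\end{lemma}

\begin{proof}
Suppose that, given $\cF_{t-1}$, the matrix $P_{t-1}G^+P_{t-1}$ has the law of $P_{t-1}G'P_{t-1}$. By orthogonal invariance, the three objects
\[
a_t=v_t^{+\top}G^+v_t^+,\qquad w_t=P_tG^+v_t^+,\qquad P_tG^+P_t
\]
are conditionally independent, with laws $\cN(0,2)$, $\cN(0,P_t)$, and that of $P_tG'P_t$. This continues the induction. Also,
\[
P_{t-1}G^+P_{t-1}-P_tG^+P_t=w_tv_t^{+\top}+v_t^+w_t^\top+a_tv_t^+v_t^{+\top}.
\]
Let $\zeta$ be upper triangular with new independent standard Gaussian entries, and put $g_t^+=w_t+\sum_{s\le t}\zeta_{st}v_s^+$. Given the past, $g_t^+$ is standard Gaussian. Summing the last display gives \eqref{eq:decomp} with $A=\operatorname{diag}(a_t)-\zeta-\zeta^\top$.

The same identity holds for the first $t$ columns. Applying it to $u_t^+\prec\sqrt n$ gives
\[
G^+u_t^+=(g^+R)_t+\sum_{s\le t}v_s^+\langle g_s^+,u_t^+\rangle+\Op(\sqrt n).
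\]
Here $\langle g_t^+,u_t^+\rangle=\sum_s\zeta_{st}R[s,t]\prec\sqrt n$, and $\langle g_s^+,u_t^+\rangle-\langle g_s,u_t\rangle=Hg_s^+[n+t]\prec\sqrt n$. This proves \eqref{eq:rep}.
\end{proof}

\begin{proposition}\label{prop:goe}
For $\tau=1$, the iterates $z_{1:T}$ of \eqref{eq:interp} track the state evolution.
\end{proposition}

\begin{proof}
We show by induction on $t$ that
\begin{equation}\label{eq:goeind}
R_t=\sqrt n\,O_t\Sigma_t^{1/2}+\Op(\Delta),\qquad z_{1:t}=g_{1:t}R_t/\sqrt n+\Op(\Delta),
\end{equation}
where $O_t$ is a random element of a fixed $1/n$-net of the $t\times t$ orthogonal group, of size at most $n^C$.

We first check that \eqref{eq:goeind} implies tracking. By a union bound over the net, the law of $g_{1:t}O_t$ is at most $n^C$ times the standard Gaussian law. Thus a set containing $g_{1:t}O_t$ with probability at least $e^{-(\log n)^2}$ has Gaussian measure at least $e^{-2(\log n)^2}$. By Gaussian isoperimetry, its neighborhood of radius $4\log n$ has measure at least $1-e^{-(\log n)^2}$. Strassen's theorem now gives a standard Gaussian $\gamma$ with
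\[
g_{1:t}O_t=\gamma+\Op(1),\qquad z_{1:t}=\gamma\Sigma_t^{1/2}+\Op(\Delta).
\]

Assume \eqref{eq:goeind} for $t-1$, which is vacuous when $t=1$. Take $\gamma$ as above for $t-1$, and define $F$ as in Lemma \ref{lem:gauss}. By \eqref{eq:regular}, $u_{1:t}=F+\Op(\Delta)$. Since $\|R_ta\|^2=\|u_{1:t}a\|^2+\rho^2\|a\|^2$, Lemmas \ref{lem:gauss} and \ref{lem:sqrt} give
\[
(R_t^\top R_t)^{1/2}=\sqrt n\,\Sigma_t^{1/2}+\Op(\Delta).
\]
Rounding the orthogonal factor in the polar decomposition of $R_t$ gives the first claim in \eqref{eq:goeind}. Next, Lemma \ref{lem:gauss} yields
\[
g_{1:t-1}^\top u_t/\sqrt n=\sqrt n\,O_{t-1}\Sigma_{t-1}^{1/2}b_t+\Op(\Delta)=R_{t-1}b_t+\Op(\Delta).
\]
After multiplication by $V_{1:t-1}$, this equals $\sum_{s<t}b_{ts}u_s+\Op(\Delta)$. It cancels the Onsager term in \eqref{eq:rep}, which proves the second claim.
\end{proof}

\section{Analysis of the interpolation}

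\subsection{Decorrelation in degenerate directions}

\begin{lemma}\label{lem:decor}
Suppose $z_{1:T-1}$ tracks the state evolution. Let $\psi_1,\ldots,\psi_n:\RR\times[0,1]\to\RR$ be $\cX$-measurable $C^1$ functions such that $\psi_j(\cdot,\vartheta)$ has mean zero under $\cN(0,1)$ and $|\psi_j(x,\vartheta)|+\|\nabla\psi_j(x,\vartheta)\|\le Ce^{2|x|}$. Then for $t\le T$,
\[
\sup_{e\in\RR^T,\,\|e\|=1}\ \sup_{\vartheta\in[0,1]}\ \frac{\big|\sum_{j=1}^nu_t[j]\,\psi_j(g[j]\cdot e,\vartheta)\big|}{1+\|R_{t-1}^\top e_{1:t-1}\|}\prec\sqrt n,
\]
with probability bounds that are uniform over such families.
\end{lemma}

\begin{proof}
We induct on $t$. For $s<t$, apply the induction hypothesis with $\psi_j(x,\vartheta)=x$ and $e$ supported on the first $s-1$ coordinates. For such $e$ we have $\|R_{s-1}^\top e_{1:s-1}\|\ge1$ by \eqref{eq:lever}. Duality then gives $R_{s-1}^{-1}g_{1:s-1}^\top u_s\prec\sqrt n$. Since $V_{1:s-1}=u_{1:s-1}R_{s-1}^{-1}$, \eqref{eq:rep} shows that $z_{1:t-1}$ solves the recursion
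\begin{equation}\label{eq:surrogate}
y_s=\sqrt{\frac{1-\tau}{n}}\,X\bar f_{s-1}(y_{1:s-1})+\sum_{r<s}\beta_{sr}\bar f_{r-1}(y_{1:r-1})+\sqrt{\frac\tau n}\,(gR)_s\qquad(s<t)
\end{equation}
up to errors $\Op(1)$, for some random coefficients $\beta_{sr}\prec1$.

Round the entries of $\beta$ and $R$ to multiples of $n^{-2}$, and let $y$ be the exact solution with these parameters. Lemma \ref{lem:shadow} gives $y=z_{1:t-1}+\Op(1)$. Hence $y$ tracks the state evolution and $u_t=\bar f_{t-1}(y)+\Op(1)$. Choose a deterministic $1\le L\prec1$ such that, w.o.p., $\|\beta\|\le L$, $\|R\|+\|X\|_\op\le L\sqrt n$, and $y$ belongs to
\[
\cA_L=\big\{x:\ \Lip(f_s;x_{1:s},2)\le L\ \text{ and }\ \|f_s(x_{1:s})\|\le L\sqrt n\ \text{ for all }s<t\big\}.
\]
We may also restrict $(e,\vartheta)$ to an $n^{-2}$-net, which changes the sum by $\Op(1)$. There remain at most $n^C$ possible values of $(\beta,R,e,\vartheta)$.

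Fix one deterministic value, and condition on $\cX$ with $\|X\|_\op\le L\sqrt n$. Now \eqref{eq:surrogate} defines $y$ as a locally Lipschitz function of the standard Gaussian matrix $g$. Put
\[
\Psi(g)=\big(1-\dist(y,\cA_L)\big)_+\,\bar f_{t-1}(y),\qquad\sigma=\|R_{t-1}^\top e_{1:t-1}\|.
\]
For $t=1$, take $\Psi=u_1$ and $\sigma=0$. We always have $\|\Psi\|\le CL\sqrt n$.

Replacing $g$ by $g+xe^\top$ changes the first $t-1$ columns of $gR$ by a matrix of norm $\sigma\|x\|$. Where $\dist(y,\cA_L)\le1$, the derivative of $y$ in $x$ therefore has operator norm at most $CL^C\sigma/\sqrt n$. The derivative of $\Psi$ has two terms. The term from $\bar f_{t-1}$ has operator norm at most $CL^C\sigma/\sqrt n$. The term from the cutoff has rank one and norm at most $CL^C\sigma$. Both thus have Frobenius norm at most $CL^C\sigma$.

Let $g'$ be obtained from $g$ by resampling the component $ge$. By \eqref{eq:poincare}, $\Psi(g)-\Psi(g')$ has $L^p$ norm at most $C_pL^C\sigma$. The vector $\psi=(\psi_j(g[j]\cdot e,\vartheta))_{j\le n}$ is independent of $g'$, and its coordinates are independent and centered with bounded moments. By the Marcinkiewicz--Zygmund and Cauchy--Schwarz inequalities,
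\[
\langle\Psi(g),\psi\rangle=\langle\Psi(g'),\psi\rangle+\langle\Psi(g)-\Psi(g'),\psi\rangle
\]
has $L^p$ norm at most $C_pL^C\sqrt n\,(1+\sigma)$, for every fixed $p$. Markov's inequality and a union bound make the resulting estimate simultaneous over all parameter values. At the realized value of $(\beta,R)$ we have $u_t=\Psi(g)+\Op(1)$, and this last error contributes $\Op(\sqrt n)$.
\end{proof}

\subsection{The mean velocity}

Because of the noise $\xi$, the matrix $z=z_{1:T}$ has a density given $(X,G)$. By Rademacher's theorem, the map $x\mapsto(\bar f_{t-1}(x_{1:t-1}))_{t\le T}$ is almost surely differentiable at $z$. Let $J$ be its derivative there, and write $\dot z=dz/d\tau$.

\begin{proposition}\label{prop:velocity}
Let $\tau\in[\tau_0,1)$, and suppose $z_{1:T-1}$ tracks the state evolution. There is a random $\cV\in\RR^{n\times T}$ such that
\[
\EE\langle a(z),\dot z\rangle=\EE\langle a(z),\cV\rangle
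\]
for every bounded, compactly supported Borel vector field $a$, and
\[
\cV\prec\Delta/\tau,\qquad\EE\big[\|\cV\|^2\,\mathbf 1\{\|J\|_\op\le Tn\}\big]\le n^C.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: Linearization.} Put $U=u_{1:T}$, and let $B$ act on $\RR^{n\times T}$ by $(Bx)_t=\sum_{s<t}b_{ts}x_s$. For an $n\times n$ matrix $W'$, acting on each column, define
\[
\cK(W')=\big(\Id-(W'-B)J\big)^{-1}=\sum_{k<T}\big((W'-B)J\big)^k.
\]
The series terminates because $J$ is strictly triangular in time. The derivative of $z$ with respect to $M_\tau$ in a direction $E$ is $n^{-1/2}\cK(W_\tau)EU$.

For $i<j$, let $E_{ij}=e_ie_j^\top+e_je_i^\top$. Let $Q=\Id-VV^\top$ be the upper left block of $P_T$. With $z,J,U,Q$ held fixed, define the polynomial
\[
\Lambda_{ij}(w)=n^{-1/2}\big\langle a(z),\,\cK\big(W_\tau+w\,QE_{ij}Q/\sqrt n\big)E_{ij}U\big\rangle.
\]
Its constant term $\Lambda_{ij}(0)$ is a function $F_{ij}(M_\tau,\xi)$. This function has polynomial growth, since $J$ is bounded on the support of $a$. We have
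\begin{equation}\label{eq:chain}
\langle a(z),\dot z\rangle=\langle a(z),\cV_0\rangle+\sum_{i<j}F_{ij}(M_\tau,\xi)\Big(\frac{G[i,j]}{2\sqrt\tau}-\frac{X[i,j]}{2\sqrt{1-\tau}}\Big),
\end{equation}
where the diagonal contributes $\cV_0=(4\tau n)^{-1/2}\cK(W_\tau)\operatorname{diag}(G)U$. By \eqref{eq:regular}, $\|J\|_\op\prec1$ and $U\prec\sqrt n$. Hence $\|\cK(W_\tau)\|_\op\prec1$ and $\cV_0\prec\tau^{-1/2}$.

\textbf{Step 2: Zero bias.} Define $D_{ij}(w)=\EE[F_{ij}(M_\tau+wE_{ij},\xi)\mid X]$. Shifting the Gaussian variable $G[i,j]$ gives
\begin{equation}\label{eq:CM}
D_{ij}(w)=\EE\big[F_{ij}(M_\tau,\xi)\,e^{sG[i,j]-s^2/2}\mid X\big],\qquad s=w/\sqrt\tau.
\end{equation}
So $D_{ij}$ is smooth, and $\EE[F_{ij}\,G[i,j]\mid X]=\sqrt\tau\,D_{ij}'(0)$. Let $X^*_{ij}$ be independent zero-bias variables for the $X[i,j]$, and put $c_{ij}=\sqrt{1-\tau}\,(X_{ij}^*-X[i,j])$. Then $\EE[F_{ij}\,X[i,j]]=\sqrt{1-\tau}\,\EE D_{ij}'(c_{ij})$. Let $\upsilon$ be an independent uniform variable on $[0,1]$, and put $w_{ij}=\upsilon c_{ij}$. The sum in \eqref{eq:chain} has expectation
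\begin{equation}\label{eq:zb}
\frac12\sum_{i<j}\EE\big[D_{ij}'(0)-D'_{ij}(c_{ij})\big]=-\frac12\sum_{i<j}\EE\big[c_{ij}D_{ij}''(w_{ij})\big].
\end{equation}
Here $|c_{ij}|,|w_{ij}|\le2\bar\theta$. We include $X^*$ and $\upsilon$ in $\cX$, and extend all arrays symmetrically, with $c_{ii}=w_{ii}=0$.

\textbf{Step 3: Averaging over the unseen part of $G$.} By Lemma \ref{lem:cond}, given $\cF_T$, the entry $G[i,j]$ is Gaussian with mean $\widehat G_{ij}$ and variance $1-q_{ij}$, where
\begin{align*}
\widehat G_{ij}&=g[j]\cdot\nu_i+g[i]\cdot\nu_j+\nu_i^\top A\nu_j,\\
q_{ij}&=\|\nu_i\|^2+\|\nu_j\|^2-\|\nu_i\|^2\|\nu_j\|^2-(\nu_i\cdot\nu_j)^2\ge0.
\end{align*}
The exponential in \eqref{eq:CM} factors as
\[
\cL_{ij}(w)\cdot\exp\Big(s(G[i,j]-\widehat G_{ij})-\frac{s^2(1-q_{ij})}2\Big),\qquad\cL_{ij}(w)=\exp\Big(s\widehat G_{ij}-\frac{s^2q_{ij}}2\Big).
\]
Given $\cF_T$, the second factor is the density that shifts $P_TG^+P_T$ by $sP_TE_{ij}P_T$. This shifts $W_\tau$ by $w\,QE_{ij}Q/\sqrt n$, and leaves the $\cF_T$-measurable quantities $z,J,U$ unchanged. Therefore
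\begin{equation}\label{eq:key}
D_{ij}(w)=\EE\big[\cL_{ij}(w)\Lambda_{ij}(w)\mid\cX\big].
\end{equation}
Since $\Lambda_{ij}$ is linear in the vector $a=a(z)$, we can define $\cV$, independently of the field, by
\begin{equation}\label{eq:V}
\langle a,\cV\rangle=\langle a,\cV_0\rangle-\frac12\sum_{i<j}c_{ij}\,(\cL_{ij}\Lambda_{ij})''(w_{ij}).
\end{equation}

For $|w|\le2\bar\theta$ we have $|s|\le\bar s:=2\bar\theta/\sqrt\tau$. By \eqref{eq:lever} and the choice of $\rho$,
\begin{equation}\label{eq:small}
\bar s\,\|\nu_i\|\le2\sqrt T/(\log n)^2
\end{equation}
deterministically. Hence $\cL_{ij}(w)\le\exp(\|g[i]\|+\|g[j]\|+\|A\|)$, which has bounded moments. All other factors in \eqref{eq:V} are bounded by polynomials in $n$, $\|J\|_\op$, $\|G\|$, $\|g\|$, and $\|A\|$. This proves the second moment bound and justifies differentiating \eqref{eq:key} under the expectation. The claimed identity now follows from \eqref{eq:chain} and \eqref{eq:zb}.

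It remains to bound the sum in \eqref{eq:V} by $\Op(\theta h/\tau)$, uniformly over unit vectors $a$.

\textbf{Step 4: Terms with a derivative of $\Lambda_{ij}$.} Put $\lambda=\cK(W_\tau)^\top a$ and $\alpha_i=\|\lambda[i]\|+\|(Q\lambda)[i]\|$, so that $\sum_i\alpha_i^2\prec1$. The resolvent identity gives
\[
\Lambda_{ij}(w)=\Lambda_{ij}(0)+\frac wn\big\langle QE_{ij}Q\lambda,\ J\,\cK\big(W_\tau+w\,QE_{ij}Q/\sqrt n\big)E_{ij}U\big\rangle.
\]
We have $\|QE_{ij}Q\lambda\|\le\alpha_i+\alpha_j$ and $\|E_{ij}U\|\le C\bar h$. Each derivative of $\cK$ in $w$ brings a factor $n^{-1/2}$. Uniformly over $i,j$ and $|w|\le2\bar\theta\le\sqrt n$, it follows that
\[
|\Lambda_{ij}'|\prec\frac hn(\alpha_i+\alpha_j),\qquad|\Lambda_{ij}''|\prec\frac h{n^{3/2}}(\alpha_i+\alpha_j).
\]

We work on the event $\max_i\|g[i]\|+\|A\|\le\log n$, which holds w.o.p. Put $d_{ij}=(\log n)(\|\nu_i\|+\|\nu_j\|)$. Then $|\widehat G_{ij}|\le2d_{ij}$ and $q_{ij}\le d_{ij}^2$, and $\bar s\,d_{ij}\le1$ by \eqref{eq:small}. Thus
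\[
\cL_{ij}\le C,\qquad|\cL_{ij}'|+\bar\theta\,|\cL_{ij}''|\le Cd_{ij}/\sqrt\tau.
\]
By Cauchy--Schwarz and $\sum_i\|\nu_i\|^2\le T$,
\[
\sum_{i<j}\Big|(\cL_{ij}\Lambda_{ij})''(w_{ij})-\cL_{ij}''(w_{ij})\Lambda_{ij}(0)\Big|\prec h\sum_{i,j}(\alpha_i+\alpha_j)\Big(\frac{d_{ij}}{n\sqrt\tau}+\frac1{n^{3/2}}\Big)\prec\frac h{\sqrt\tau}.
\]
Since $|c_{ij}|\le2\bar\theta$, these terms contribute $\Op(\theta h/\sqrt\tau)$.

\textbf{Step 5: The main term.} Define $\varphi_s(x,q)=((x-sq)^2-q)\,e^{sx-s^2q/2}$ and $s_{ij}=w_{ij}/\sqrt\tau$. Then
\begin{equation}\label{eq:mainterm}
\sum_{i<j}c_{ij}\cL_{ij}''(w_{ij})\Lambda_{ij}(0)=\frac1{\tau\sqrt n}\sum_{t\le T}\sum_i\lambda_t[i]\sum_jc_{ij}\,u_t[j]\,\varphi_{s_{ij}}(\widehat G_{ij},q_{ij}).
\end{equation}
Replace the arguments $(\widehat G_{ij},q_{ij})$ by $(g[j]\cdot\nu_i,\|\nu_i\|^2)$. They change by at most $C\|\nu_j\|\log n$ and $C\|\nu_j\|^2$, respectively. Along the segment between them, $|\partial_x\varphi|\le Cd_{ij}$ and $|\partial_q\varphi|\le C$. The resulting change in \eqref{eq:mainterm} is therefore
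\[
\Op\Big(\frac{\theta h}{\tau\sqrt n}\sum_{i,j}\alpha_i\|\nu_j\|\big(\|\nu_i\|+\|\nu_j\|\big)\Big)=\Op\Big(\frac{\theta h}\tau\Big).
\]

After this replacement, rows with $\nu_i=0$ contribute nothing. For any other row $i$, put $e=\nu_i/\|\nu_i\|$ and $\vartheta=\bar s\,\|\nu_i\|\le1$. The sum over $j$ becomes
\[
2\bar\theta\,\|\nu_i\|^2\sum_ju_t[j]\,\psi_j(g[j]\cdot e,\vartheta),\qquad\psi_j(x,\vartheta)=\frac{c_{ij}}{2\bar\theta}\,\varphi_{\vartheta s_{ij}/\bar s}(x,1).
\]
These functions are $\cX$-measurable. They are centered under $\cN(0,1)$, because $\varphi_s(x,1)=\partial_s^2e^{sx-s^2/2}$. Apply Lemma \ref{lem:decor}, with a union bound over $i$. By triangularity and \eqref{eq:lever}, $1+\|R_{t-1}^\top e_{1:t-1}\|\le2\|R^\top e\|$. The sum over $j$ is thus
\[
\Op\big(\theta\sqrt n\,\|\nu_i\|\,\|R^\top\nu_i\|\big)=\Op\big(\theta h\sqrt n\,\|\nu_i\|\big).
\]
Since $\sum_i\alpha_i\|\nu_i\|\prec1$, the expression \eqref{eq:mainterm} is $\Op(\theta h/\tau)$.
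\end{proof}

\subsection{Concluding the proof}\label{app:conclude}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first show that $z^\tau_{1:T}$ tracks the state evolution for every sequence $\tau\in[\tau_0,1]$. We induct on the number of iterations, keeping $\bar h,\bar\theta,\rho$ fixed, so we may assume this for $T-1$.

By Proposition \ref{prop:velocity}, there is a deterministic $K\prec\Delta$ with $\sup_\tau\PP[\|\cV^\tau\|>K/\tau]\le n^{-\omega(1)}$. Put $r=1+K\log(1/\tau_0)\prec\Delta$, and consider the closed set
\[
\cA_0=\{x\in\RR^{n\times T}:\ \Lip(f_t;x_{1:t},r+1)\le n\text{ for all }t<T\}.
\]
By \eqref{eq:regular}, $z^1\in\cA_0$ w.o.p. Fix a smooth non-increasing function $\chi$ equal to $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. For a non-empty compact $\cA\subseteq\cA_0$, define
\[
\Phi_\tau(x)=\chi\big(\dist(x,\cA)-K\log(1/\tau)\big).
\]
The path $\tau\mapsto z^\tau$ is continuous, and locally Lipschitz for $\tau<1$. Each $z^\tau$ has a density. The chain rule and Proposition \ref{prop:velocity}, applied with $a=\nabla\Phi_\tau$, therefore give for almost every $\tau$
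\[
\frac d{d\tau}\EE\Phi_\tau(z^\tau)\le\EE\big[|\chi'|\,(\|\cV^\tau\|-K/\tau)\big]\le n^{-\omega(1)},
\]
where $\chi'$ is evaluated at the same argument as $\chi$. The last step uses Cauchy--Schwarz and the bound $\|J\|_\op\le Tn$ on the support of $\Phi_\tau$. Integrating from $\tau$ to $1$, we obtain
\[
\PP[z^1\in\cA]\le\PP[\dist(z^\tau,\cA)\le r]+n^{-\omega(1)},
\]
uniformly in $\cA$. Intersecting with $\cA_0$ extends this to all compact sets. Strassen's theorem gives a coupling with $z^\tau=z^1+\Op(\Delta)$, and Proposition \ref{prop:goe} completes the induction.

Now take $\tau=\tau_0$. We have $\|W_{\tau_0}-W\|_\op\prec\Delta/\sqrt n$ and $\rho\,\xi_t/\sqrt n\prec\Delta$. Together with \eqref{eq:regular}, this shows that $z^{\tau_0}$ solves the original recursion \eqref{eq:AMP} up to errors $\Op(\Delta)$. Lemma \ref{lem:shadow} gives \eqref{eq:coupling}.

Finally, stability and \eqref{eq:poincare} show that $\|\phi_i(Z_{1:T})\|$ is at most $n^{1/2+o(1)}$ in every $L^p$. With \eqref{eq:coupling}, this gives $\phi(z_{1:T})-\phi(Z_{1:T})\prec\Delta/\sqrt n$. A further use of \eqref{eq:poincare} gives $\phi(Z_{1:T})-\EE\phi(Z_{1:T})\prec n^{-1/2}$. This proves \eqref{eq:rate}, and the Borel--Cantelli lemma gives almost sure convergence.
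\end{proof}

\section{Proofs of the remaining results}\label{app:cons}

\subsection{Lower bounds}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
In (a), the coordinates of $\sqrt n\,z_1/h$ are i.i.d.\ with the entry law, and those of $\sqrt n\,Z_1/h$ are i.i.d.\ standard Gaussian. Under any coupling, $\|z_1-Z_1\|/h$ is at least the Wasserstein-2 distance between the two empirical laws. This distance converges in probability to a positive constant.

In (b), put $\delta=\theta h/\sqrt n\le1$, so that $z_1\in\delta\mathbb Z^n$. Take $\phi_1(x)[i]=\dist(x[i],\delta\mathbb Z)$ and $\phi_2=\mathbf 1$. Then $\phi(z_1)=0$. The variables $\phi_1(Z_1)[i]/\delta$ are i.i.d.\ in $[0,1/2]$, and their mean is bounded below whenever $\Sigma_1\in[1/4,1]$. Hence $\EE\phi(Z_1)\ge c\delta$. By the law of large numbers, $\|z_1-Z_1\|\ge\sqrt n\,\phi(Z_1)\ge c\,\theta h/2$ with probability tending to $1$.
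\end{proof}

The same argument proves the claim after Theorem \ref{thm:expose}. If $|S|\le n/(4h^2)$ in Example \ref{ex:lattice}, then $\Sigma_1^S\in[1/4,1]$. Given $W^S$, the at least $3n/4$ coordinates of $z_1$ outside $S$ lie in fixed translates of $(h/\sqrt n)\mathbb Z$.

\subsection{Polynomial non-linearities}

\begin{proof}[Proof of Corollary \ref{cor:poly}]
For Gaussian polynomials of bounded degree with values in a normed space, all $L^p$ norms with $1\le p<\infty$ are equivalent. The constants depend only on $p$ and the degree \cite[Section 3.2]{dlPG}. Taylor's formula gives
\[
\Lip(f;Z,r)\le\sum_{k=1}^dr^{k-1}\|D^kf(Z)\|_\op,
\]
so \eqref{eq:polycond} implies stability at scale $1$. Also $|b_{ts}|\le\EE\|Df_{t-1}(Z)\|_\op\prec1$. Applying \eqref{eq:poincare} to each coordinate shows inductively that $\Sigma_T\prec1$. Theorem \ref{thm:main} now applies with $h=1$.

For the last assertion, let $F$ be a polynomial of degree at most $d$ with values in a normed space, and let $\gamma,\gamma'$ be independent standard Gaussians. The function $\alpha\mapsto F(\gamma\cos\alpha+\gamma'\sin\alpha)$ is a trigonometric polynomial of degree at most $d$. Its derivative at $0$ is thus a fixed linear combination of $2d+1$ of its values, each of which has the law of $F(\gamma)$. Hence $\EE\|DF(\gamma)[\gamma']\|\le C_d\,\EE\|F(\gamma)\|$. For each unit vector $e$, conditioning on $\langle\gamma',e\rangle$ and Jensen's inequality give
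\[
\EE_{\gamma'}\|DF(\gamma)[\gamma']\|\ge\sqrt{2/\pi}\,\|DF(\gamma)[e]\|.
\]
Therefore $\EE\|DF(\gamma)\|_\op\le C_d'\,\EE\|F(\gamma)\|$. Apply this repeatedly, starting from $F(\gamma)=Df(\gamma\Sigma_t^{1/2})$ with the operator norm, and use $\|\Sigma_t^{-1/2}\|_\op\le C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:BCP}]
By Wick's rule, if $\Sigma_t$ is bounded, then each entry of $n\Sigma_{t+1}$ is a bounded linear combination of connected contractions in which every index occurs twice. So $\Sigma_T$ is bounded, as also shown in \cite[Lemma B.1]{LWF}.

For $k\ge1$, the tensor $D^kf(Z)$ is a bounded sum of tensors obtained from some $\mathsf T$ by inserting columns of $Z$ in all but $k$ input slots. View one of these as an $n\times n^k$ matrix $A$. Its matrix norm bounds its multilinear norm. By Wick's rule, $\EE\operatorname{Tr}(AA^\top)^p$ is again a bounded combination of such contractions. Hence $\EE\|A\|_\op\le(C_pn)^{1/(2p)}$ for every integer $p\ge1$, which gives \eqref{eq:polycond}.

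Likewise, for each term $y=\mathsf T[Z_{s_1},\ldots,Z_{s_k},\,\cdot\,]$, the sum $\EE\sum_iy[i]^{2p}$ consists of connected contractions in which one index occurs $2p$ times and the others twice. Thus $\|\EE y\|_\infty\le(C_pn)^{1/(2p)}$ for every $p$, which gives the bounds on the means.
\end{proof}

\subsection{Lipschitz non-linearities}

\begin{proof}[Proof of Proposition \ref{prop:approx}]
The preceding proof shows that $\|\EE p_t(Z_{1:t})\|_\infty\prec1$. Since $\epsilon$ is arbitrary, the vector $m_t'$ obtained by clipping $m_t$ at $n^{1/4}$ satisfies $\|m_t-m_t'\|=o(\sqrt n)$. Define a second algorithm recursively by
\[
f_{t-1}'=f_{t-1}-\EE f_{t-1}(Z'_{1:t-1})+m_t',
\]
where $Z',\Sigma',b'$ are its own state evolution, covariance, and minimal-norm Onsager coefficients. Its means are $m_t'$, so Corollary \ref{cor:lip} applies to its iterates $z',u'$.

If $\Sigma'_{t-1}-\Sigma_{t-1}\to0$, we can couple so that $\EE\|Z'_{1:t-1}-Z_{1:t-1}\|^2=o(n)$. Then the constant vector $f'_{t-1}-f_{t-1}$ has norm $o(\sqrt n)$, and
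\[
\Sigma_t'-\Sigma_t\to0,\qquad\Sigma_{t-1}'b_t'-\Sigma_{t-1}b_t\to0.
\]
By induction these hold for all $t\le T$. Since $b_t$ and $b_t'$ are bounded, almost surely
\[
n^{-1}\|u'_{1:t-1}(b_t-b_t')\|^2=(b_t-b_t')^\top\Sigma_{t-1}'(b_t-b_t')+o(1)\to0.
\]
Also $\|W\|_\op\le3$ almost surely for large $n$, by the standard bound for Wigner matrices. So $z'$ solves \eqref{eq:AMP} up to errors $o(\sqrt n)$, and \eqref{eq:Lip} gives $\|z_{1:T}-z'_{1:T}\|=o(\sqrt n)$ almost surely. The claim follows from Corollary \ref{cor:lip} and $\EE\phi(Z'_{1:T})-\EE\phi(Z_{1:T})\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:expose}]
Consider any set $S$ of adaptively exposed rows. Given $(S,W^S)$, the unexposed entries keep their original law. Resampling the exposed entries therefore gives a Wigner matrix $W'$ that is independent of $(S,W^S)$ and satisfies $\Pi W'\Pi=\Pi W\Pi$. Let $x$ be the AMP iterates driven by $W'$, with the non-linearities $\Pi U_t$ and coefficients $b^S$ of Definition \ref{def:cond}. Then
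\[
\Pi x_t=\Pi W\Pi\,U_t(x)-\sum_{s<t}b_{ts}^S\Pi U_s(x),
\]
and induction gives $Y_t(x)=z_t$ and $U_t(x)=u_t$. This is the usual reduction of a first-order method to AMP \cite{CMW}.

Since $\|W^S\|_\op\le2\|W\|_\op\prec1$, another induction shows that $\Sigma_T^S$, $b^S$, and the Lipschitz constants of $U_t,Y_t$ are all $\Op(1)$. Put $m_t^S=\EE[U_t(Z)\mid S,W^S]$, where $Z$ has the conditional law in the theorem. Then $m_t^S\prec\sqrt n$, and $\|U_t(Z)-m_t^S\|_\infty\prec1$ by \eqref{eq:poincare}.

Suppose that $\|\Pi m_s^S\|_\infty\prec h$ for $s\le t$. Then the hypotheses of Theorem \ref{thm:main} for $x_{1:t}$ hold, with deterministic bounds, on an event of overwhelming probability determined by $(S,W^S)$. That theorem applies to every sequence of realizations from these events, so its conclusion is uniform over them. Choosing optimal conditional couplings measurably, we obtain
\begin{equation}\label{eq:expose}
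\|z_{1:t}-Y_{1:t}(Z)\|\prec h,\qquad\|u_{t+1}-m_{t+1}^S\|_\infty\prec h,
\end{equation}
where the second bound applies for $t<T$. For $t=0$ it holds trivially.

Call $S$ \emph{$t$-good} if $\|\Pi u_s\|_\infty\prec h$ for all $s\le t$. This property persists when $S$ is enlarged. A $t$-good set satisfies \eqref{eq:expose} at all times up to $t$. Indeed, for $s\le t$, the second bound at time $s-1$ gives $\|\Pi m_s^S\|_\infty\prec h$, so we may proceed by induction on $s$.

Start from $S_0=\emptyset$, and for $t<T$ put
\[
S_{t+1}=S_t\cup\big\{i:\ |m_{t+1}^{S_t}[i]|>h\big\}.
\]
The new indices are determined by the rows already exposed, and there are $\Op(n/h^2)$ of them. If $S_t$ is $t$-good, the second bound in \eqref{eq:expose} shows that $S_{t+1}$ is $(t+1)$-good. Hence $S=S_T$ is $T$-good, and the first bound in \eqref{eq:expose} completes the proof.
\end{proof}

\end{document}
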